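\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\ind}[1]{\mathbb{I}(#1)}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathfrak{F}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

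\title[Gaussian sojourns without double sums]
{Sojourns of Vector-Valued Stationary Gaussian Random Fields without Double Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the volume of the set of $\vk t\in[0,T_u]^k$ at which a centered
stationary $\R^d$-valued Gaussian random field exceeds $u\vk b$ in every
coordinate. D\k{e}bicki, Hashorva and Michna determined the exact tail
asymptotics of this volume as $u\to\infty$, including the probability that it
is positive, and gave two formulas for the limiting constant. We give a short
self-contained proof of their theorem in its full generality. It uses neither
the Pickands lemma nor double sums. Berman's identity is combined with one
chaining inequality, and the same argument, applied at $u=\infty$, shows that
the two formulas for the constant agree.
\end{abstract}

\maketitle

\section{Introduction}

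Let $\vk X(\vk t)$, $\vk t\in\R^k$, be a centered stationary Gaussian random
field (GRF) with values in $\R^d$, taken to be jointly measurable. For
$\vk b\in\R^d$ and $u,T>0$, its sojourn above $u\vk b$ is
\[
 L_u(T)=\int_{[0,T]^k}\ind{\vk X(\vk t)>u\vk b}\,d\vk t .
\]
D\k{e}bicki, Hashorva and Michna \cite[Thm 2.3]{DHM25} proved that, for a
scaling function $\eta$ determined by the covariance near the origin,
\begin{equation}\label{intro}
 \pk{\eta(u)L_u(T_u)>x}\sim \BB(x)\,T_u^k\,\eta(u)\,\pk{\vk X(\vk0)>u\vk b},
 \qquad u\to\infty,
\end{equation}
for every $x\ge0$. The cube may shrink or grow with $u$. The constant
$\BB(x)\in(0,\infty)$ is both an expectation of Berman type and a limit of
Pickands type.

When $d=k=1$, the case $x=0$ of \eqref{intro} is the theorem of Pickands
\cite{Pic69}, and the case $x>0$ goes back to Berman \cite{Ber82,Ber92}.
Another route to the supremum was found by Albin \cite{Alb90}; see also
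\cite{AC10}. Pickands' double-sum method was adapted to sojourns in
\cite{DHPM,DHLM} and to vector-valued processes in \cite{DHW20}. In the
vector case it is laborious, since probabilities of exceedances in two blocks
cannot be bounded by Slepian's comparison. The proof in \cite{DHM25} uses both
Berman's method and double sums. Double sums also underlie the later work
\cite{INS26} on more general functionals for $k=1$.

The proof below rests on the following observation. A path that exceeds
$u\vk b$ somewhere will, with few exceptions, exceed a level lower by
$\delta/u$ on a set of non-negligible volume. Lowering the level costs only a
factor $e^{O(\delta)}$, so the case $x=0$ follows from the case $x>0$. The
exceptions are controlled by the law of the field at two points.

\textbf{Our contribution.}
The theorems are those of \cite{DHM25}. The proof is simpler in three respects:
\begin{enumerate}[(i)]
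\item every Gaussian estimate involves only two points of the field
(Lemma~\ref{l.two});
\item the case $x=0$ and the finiteness of $\BB(0)$ come from one elementary
inequality (Lemma~\ref{l.key});
\item the Pickands-type formula needs no proof of its own, being the case
$u=\infty$ of the argument for \eqref{intro}.
\end{enumerate}

\textbf{Notation.}
Products, quotients and inequalities of vectors are taken coordinate by
coordinate, and $\vk1=(1,\ldots,1)^\top$. We write $|\vk t|=\max_i|t_i|$ and
$\varrho^{1/\vk\alpha}\vk t=(\varrho^{1/\alpha_i}t_i)_{i\le k}$. Further,
$\|\cdot\|$ is a fixed matrix norm and $\lambda$ is Lebesgue measure on
$\R^k$. A box is a product of compact intervals. The constants
$c,C\in(0,\infty)$ may change from line to line and never depend on $u$.

\textbf{Brief organisation of the paper.}
The theorems are stated in Section~\ref{s.main}. Section~\ref{s.disc} compares
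the argument with earlier ones and records where its ideas come from. All
proofs are in Section~\ref{s.proofs}.

\section{Main Results}\label{s.main}

Put $\RR(\vk t)=\E{\vk X(\vk t)\vk X(\vk0)^\top}$ and $\Sigma=\RR(\vk0)$. We
work under the hypotheses of \cite{DHM25}, namely the Savage condition
\begin{equation}\label{Savage}
 \vk w\coloneqq\Sigma^{-1}\vk b>\vk0
\end{equation}
and the following assumptions.
\begin{enumerate}
\item[(B0)] $\vk X$ is centered and stationary, $\RR$ is continuous and
$\Sigma$ is invertible.
\item[(B1)] $\vk w^\top(\Sigma-\RR(\vk t))\vk w>0$ whenever $\vk t\ne\vk0$.
\item[(B2)] For some $\vk v=(v_1,\ldots,v_k)$, with $v_i$ positive and
regularly varying at infinity of index $2/\alpha_i$, $\alpha_i\in(0,2]$, the
functions
\[
 V_u(\vk t)\coloneqq u^2\bigl(\Sigma-\RR(\vk t/\vk v(u))\bigr)
\]
converge uniformly on a closed ball around $\vk0$ as $u\to\infty$. The limit
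$V$ satisfies $\vk w^\top V(\vk t)\vk w>0$ for all $\vk t\neq\vk0$ in this
ball.
\item[(B3)] $\inf_{|\vk t|\ge\theta}\vk w^\top(\Sigma-\RR(\vk t))\vk w>0$ for
each $\theta>0$.
\end{enumerate}

Lemma~\ref{l.cov} shows that $V$ extends uniquely to $\R^k$ with
$V(\varrho^{1/\vk\alpha}\vk t)=\varrho V(\vk t)$ for all $\varrho>0$, and
that there is a continuous centered GRF $\vk Y$ with
\begin{equation}\label{RV}
 \E{\vk Y(\vk t)\vk Y(\vk s)^\top}=V(\vk t)+V(-\vk s)-V(\vk t-\vk s).
\end{equation}
Let $\vk E$ be a vector of $d$ independent unit exponential variables,
independent of $\vk Y$. Set $\eta(u)=\prod_{i=1}^kv_i(u)$,
\[
 \vk W(\vk t)=\diag(\vk w)\bigl(\vk Y(\vk t)-V(\vk t)\vk w\bigr),\qquad
 \JJ=\lambda\{\vk t\in\R^k:\vk E+\vk W(\vk t)>\vk0\},
\]
and, for $x\ge0$,
\[
 \FF(x)=\pk{\JJ\le x},\qquad
 \BB(x)=\int_{(x,\infty)}\frac1y\,d\FF(y)=\E{\frac{\ind{\JJ>x}}{\JJ}}.
\]
The next three statements contain Theorems 2.1--2.3 of \cite{DHM25}, the third
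being the main one.

\begin{theorem}\label{t.cont}
If \eqref{Savage}, \textup{(B0)} and \textup{(B2)} hold, then $0<\JJ<\infty$
almost surely and $\FF$ is continuous on $[0,\infty)$. On $(0,\infty)$ the
function $\BB$ is positive, finite and continuous, and $\BB(x)\uparrow\BB(0)$
as $x\downarrow0$.
\end{theorem}

\begin{theorem}\label{t.berman}
Suppose that \eqref{Savage} and \textup{(B0)--(B2)} hold, and that $T_u>0$ is
such that
\begin{equation}\label{Tu}
 \min_{1\le i\le k}T_uv_i(u)\to\infty,\qquad \frac{\ln T_u}{u^2}\to0,
 \qquad u\to\infty.
\end{equation}
In the case $\limsup_{u\to\infty}T_u=\infty$, suppose that \textup{(B3)} holds
as well. Then the distribution function $F_u$ of $\eta(u)L_u(T_u)$ satisfies
\[
 \lim_{u\to\infty}\frac{\int_0^xy\,dF_u(y)}{\eta(u)\E{L_u(T_u)}}=\FF(x),
 \qquad x\ge0.
\]
\end{theorem}

\begin{theorem}\label{t.main}
Under the hypotheses of Theorem~\ref{t.berman}, for every $x\ge0$,
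\begin{equation}\label{main}
 \lim_{u\to\infty}
 \frac{\pk{\eta(u)L_u(T_u)>x}}{T_u^k\eta(u)\pk{\vk X(\vk0)>u\vk b}}=\BB(x)
\end{equation}
and
\begin{equation}\label{repr}
 \lim_{S\to\infty}\frac1{S^k}\int_{\R^d}
 \pk{\int_{[0,S]^k}\ind{\vk W(\vk t)>\vk z}\,d\vk t>x}
 e^{\vk1^\top\vk z}\,d\vk z=\BB(x).
\end{equation}
Moreover, $\BB$ is positive, finite and continuous on $[0,\infty)$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Continuity of the paths of $\vk X$, assumed in \cite[Thm 2.3]{DHM25},
can be omitted because a continuous version exists by Lemma~\ref{l.cov}. For
that version, \eqref{main} at $x=0$ gives the asymptotics of
$\pk{\exists\,\vk t\in[0,T_u]^k:\vk X(\vk t)>u\vk b}$.
\item The extensions in \cite[Rem.~2.4]{DHM25}, to thresholds violating
\eqref{Savage} and to compound Poisson limits, are not part of these theorems
and are not considered here.
\end{enumerate}
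\end{remark}

\section{Discussions and examples}\label{s.disc}

\noindent\textit{Comparison with the original proof.}
In \cite{DHM25}, \eqref{main} for $x>0$ is deduced from Berman's identity, and
we do the same. The difference lies in the case $x=0$, the finiteness of
$\BB(0)$ and \eqref{repr}. For these, \cite{DHM25} uses a vector-valued
Pickands lemma for sojourns, an integral bound for suprema of conditioned
fields, a relative increment estimate for $\RR$, a uniform two-block estimate,
the Borell--TIS inequality, and Bonferroni bounds with three kinds of pairs of
blocks. Here all of these are replaced by Lemmas~\ref{l.shift} and~\ref{l.key}
and the moment bound \eqref{near}.

No result of extreme value theory is quoted. Besides basic measure theory and
Gaussian computations, we use Kolmogorov's continuity criterion, the
portmanteau theorem, and the following standard fact \cite[Ch.~1]{BGT}: a
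regularly varying function of positive index tends to infinity and is bounded
by a power of $u$ on some half-line.

\medskip\noindent\textit{Sources of the ideas.}
The identity \eqref{palm} and the use of moments in
Proposition~\ref{p.palm} are Berman's \cite{Ber82,Ber92}. With $g(y)=1/y$ the
identity becomes the harmonic mean formula of Aldous \cite{Ald89}. That formula
is combined with a lowered level in \cite{BHS}, to obtain expressions for the
classical Pickands constants. Paying for control of oscillations by a small
change of level is familiar from the scalar theory \cite{Ber82,Alb90,AC10}.
Lemma~\ref{l.key} does this by applying Kolmogorov's chaining to a truncated
field.

The change of measure in Lemma~\ref{l.shift} is the usual one for
Brown--Resnick fields \cite{KSH09,DY14}. Shift invariance is used in
\cite{Sou,DHM22} to express constants of Pickands and Berman type through
reciprocal sojourns; in particular, \cite{DHM22} contains \eqref{repr} for
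$d=1$. The monotonicity argument that excludes atoms of $\JJ$ is a shortened
form of the one in \cite{DHM25}.

The following example shows why the case $x=0$ needs an argument of its own.

\begin{example}
Let $d=k=b=1$, $\RR(t)=e^{-t^2}$ and $v(u)=u$. Then $W(t)=\sqrt2Gt-t^2$ with
$G$ standard normal, and $\JJ^2/2=G^2+2E$ is chi-square with three degrees of
freedom. This gives the known formula $\BB(x)=\pi^{-1/2}e^{-x^2/4}$. However,
on $\{G<0\}$ the sojourn of $E+W$ above zero in $[0,S]$ is at most
$E/(\sqrt2|G|)$, so its reciprocal has infinite mean. Thus, for $g(y)=1/y$,
the inner integral in \eqref{palm} has no bound that is uniform over the box.
\end{example}

\section{Proofs}\label{s.proofs}

Conditions \eqref{Savage}, (B0) and (B2) are assumed throughout. Let
$A=\diag(\vk w)$. Replacing $(\vk X,\vk b)$ by $(A\vk X,A\vk b)$ turns
$\RR,V,\vk Y,\vk w$ into $A\RR A,AVA,A\vk Y,\vk1$. It changes neither the
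hypotheses, nor the exceedance events, nor $\vk W$. We may therefore assume
that
\[
 \vk w=\vk1,\qquad \vk W(\vk t)=\vk Y(\vk t)-V(\vk t)\vk1 .
\]
The value $u=\infty$ is allowed, with the conventions $V_\infty=V$,
$\infty^{-2}=0$ and $\vk t/\vk v(\infty)=\vk0$. Put
$a_u(\vk t)=\vk1^\top V_u(\vk t)\vk1$, and note that $V_u(\vk0)=0$ and
$V_u(-\vk t)=V_u(\vk t)^\top$.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{l.cov}
\begin{enumerate}[(i)]
\item $V_u$ converges locally uniformly on $\R^k$. The limit is continuous and
is the only extension of $V$ with
$V(\varrho^{1/\vk\alpha}\vk t)=\varrho V(\vk t)$ for all $\varrho>0$.
\item There are $u_0\ge1$ and $\gamma,\theta>0$ such that, for all
$u\in[u_0,\infty]$,
\begin{align}
 \|V_u(\vk t)\|&\le C|\vk t|^\gamma &&\text{if }|\vk t|\le1,\label{up}\\
 a_u(\vk t)&\ge c|\vk t|^\gamma
 &&\text{if }|\vk t|\ge1\text{ and }|\vk t/\vk v(u)|\le\theta.\label{low}
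\end{align}
\item A centered GRF $\vk Y$ satisfying \eqref{RV} exists. It has stationary
increments and $\vk Y(\vk0)=\vk0$. Both $\vk X$ and $\vk Y$ have continuous
versions.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition,
\begin{equation}\label{scale}
 V_u(\vk t)=(u/s)^2\,V_s\bigl(\vk t\,\vk v(s)/\vk v(u)\bigr),
 \qquad 0<s,u<\infty.
\end{equation}

(i) Take $s=u/\sqrt\varrho$, so that
$v_i(s)/v_i(u)\to\varrho^{-1/\alpha_i}$. Given a compact set $K$, choose
$\varrho$ so large that $\varrho^{-1/\vk\alpha}K$ lies in the interior of the
ball in (B2). On that ball $V$ is continuous, as a uniform limit of continuous
functions. Hence \eqref{scale} gives
$V_u(\vk t)\to\varrho V(\varrho^{-1/\vk\alpha}\vk t)$ uniformly on $K$. Passing
to the limit in \eqref{scale} with arbitrary $\varrho$ now gives homogeneity,
which determines the extension. It also shows that $a_\infty(\vk t)>0$ for all
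$\vk t\neq\vk0$.

(ii) We have $v_i(3s)/v_i(s)\to3^{2/\alpha_i}\ge3$. By this and (i), there are
$M>3$ and $u_0\ge1$ such that, for $u_0\le s<\infty$,
\[
 2\le\frac{v_i(3s)}{v_i(s)}\le M\quad(i\le k),\qquad
 \|V_s(\vk t)\|\le C\ \text{ and }\ a_s(\vk t)\ge c\quad(1\le|\vk t|\le M).
\]
After increasing $u_0$, we also have $|\vk v|\le1/\theta$ on $[u_0,3u_0]$ for
some $\theta>0$. Define $\gamma$ by $M^\gamma=9$.

Fix a finite $u\ge u_0$ and $\vk t\ne\vk0$. Let $n_0\le0$ be the integer with
$3^{n_0}u\in[u_0,3u_0)$, and put $\vk t_n=\vk t\,\vk v(3^nu)/\vk v(u)$ for
$n\ge n_0$. Then $\vk t_0=\vk t$ and
$2|\vk t_n|\le|\vk t_{n+1}|\le M|\vk t_n|$. Under the condition of either
\eqref{up} or \eqref{low} we have $|\vk t_{n_0}|\le1$. So the first $n$ with
$|\vk t_n|\ge1$ satisfies $1\le|\vk t_n|\le M$, and by \eqref{scale}
\[
 V_u(\vk t)=9^{-n}V_{3^nu}(\vk t_n).
\]
If $|\vk t|\le1$, then $n\ge0$ and $1\le M^n|\vk t|$, so that
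$9^{-n}\le|\vk t|^\gamma$. If $|\vk t|\ge1$, then $n\le0$ and
$|\vk t|\le M^{1-n}$, so that $9^{-n}\ge|\vk t|^\gamma/9$. This proves both
bounds for finite $u$, and they pass to the limit $u=\infty$.

(iii) The fields $u(\vk X(\vk t/\vk v(u))-\vk X(\vk0))$ vanish at $\vk0$, have
stationary increments, and have covariance
$V_u(\vk t)+V_u(-\vk s)-V_u(\vk t-\vk s)$. Their finite-dimensional limits
define $\vk Y$. Since the fields are Gaussian, \eqref{up} with $u=u_0$ and with
$u=\infty$ verifies Kolmogorov's criterion for $\vk X$ and for $\vk Y$.
\end{proof}

By Fubini's theorem, passing to the continuous version of $\vk X$ changes
$L_u(T_u)$ only on a null set. We use that version from now on. For finite $u$
put
\[
 \vk\xi_u(\vk t)=u\bigl(\vk X(\vk t/\vk v(u))-u\vk b\bigr),\qquad
 \vk Y_u(\vk t)=u\bigl(\vk X(\vk t/\vk v(u))
 -\RR(\vk t/\vk v(u))\Sigma^{-1}\vk X(\vk0)\bigr).
\]
The field $\vk Y_u$ is uncorrelated with $\vk X(\vk0)$, hence independent of
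it. Set $\vk Y_\infty=\vk Y$. Substituting
$\RR(\vk t/\vk v(u))=\Sigma-u^{-2}V_u(\vk t)$ gives
\begin{equation}\label{covYu}
 \Cov(\vk Y_u(\vk t),\vk Y_u(\vk s))
 =V_u(\vk t)+V_u(-\vk s)-V_u(\vk t-\vk s)
 -u^{-2}V_u(\vk t)\Sigma^{-1}V_u(\vk s)^\top ,
\end{equation}
which also holds for $u=\infty$. In particular,
\begin{equation}\label{varYu}
 \Var(\vk y^\top\vk Y_u(\vk t))\le2\vk y^\top V_u(\vk t)\vk y,
 \qquad \vk y\in\R^d.
\end{equation}
For $u\in[u_0,\infty]$ and $\vk z\in\R^d$ let
\[
 \vk Z_{u,\vk z}(\vk t)=\vk z+\vk Y_u(\vk t)
 -V_u(\vk t)\bigl(\vk1+u^{-2}\Sigma^{-1}\vk z\bigr),\qquad
 \psi_u(\vk z)=\exp\Bigl(-\vk1^\top\vk z
 -\tfrac12u^{-2}\vk z^\top\Sigma^{-1}\vk z\Bigr)\le e^{-\vk1^\top\vk z}.
\]
On the space of continuous functions $\vk f:\R^k\to\R^d$ define the
$\sigma$-finite measure
\[
 \mu_u(\cdot)=\int_{\R^d}\pk{\vk Z_{u,\vk z}\in\cdot\,}\psi_u(\vk z)\,d\vk z .
\]
For finite $u$, the field $\vk\xi_u$ equals $\vk Z_{u,\vk z}$ evaluated at
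$\vk z=\vk\xi_u(\vk0)$. If $\varphi$ is the density of $\vk X(\vk0)$, then
$\vk\xi_u(\vk0)$ has density $u^{-d}\varphi(u\vk b+\vk z/u)=c_u\psi_u(\vk z)$,
where $c_u=u^{-d}\varphi(u\vk b)$. Therefore
\begin{equation}\label{law}
 \pk{\vk\xi_u\in\cdot\,}=c_u\,\mu_u(\cdot),\qquad
 \pk{\vk X(\vk0)>u\vk b}=c_u\int_{\vk z>\vk0}\psi_u(\vk z)\,d\vk z\sim c_u,
 \quad u\to\infty.
\end{equation}
For $u=\infty$ we simply have $\vk Z_{\infty,\vk z}=\vk z+\vk W$ and
$\psi_\infty(\vk z)=e^{-\vk1^\top\vk z}$.

\begin{lemma}\label{l.shift}
For $u\in[u_0,\infty]$ and $\vk t\in\R^k$, the measure $\mu_u$ is invariant
under $\vk f\mapsto\vk f(\vk t+\cdot)$.
\end{lemma}

\begin{proof}
For finite $u$ this follows from \eqref{law} and stationarity. Let $u=\infty$.
Since $\vk1^\top\vk Y(\vk t)$ has variance $2a_\infty(\vk t)$, the variable
$e^{\vk1^\top\vk W(\vk t)}$ has mean one. Under the probability measure with
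this density, $\vk W$ is Gaussian with unchanged covariance, and $\vk W(\vk s)$
has mean
\[
 -V(\vk s)\vk1+\Cov(\vk Y(\vk s),\vk Y(\vk t))\vk1
 =\bigl(V(-\vk t)-V(\vk s-\vk t)\bigr)\vk1 .
\]
So $\vk W(\vk t+\cdot)-\vk W(\vk t)$ has mean $-V(\cdot)\vk1$ and the
covariance of $\vk Y$; that is, it has the original law of $\vk W$. For
measurable $H\ge0$, the substitution $\vk y=\vk z+\vk W(\vk t)$ yields
\[
 \E{\int_{\R^d} H(\vk z+\vk W(\vk t+\cdot))e^{-\vk1^\top\vk z}d\vk z}
 =\int_{\R^d}\E{e^{\vk1^\top\vk W(\vk t)}
 H\bigl(\vk y+\vk W(\vk t+\cdot)-\vk W(\vk t)\bigr)}e^{-\vk1^\top\vk y}d\vk y ,
\]
and the right-hand side equals $\int H\,d\mu_\infty$.
\end{proof}

Fix once and for all a number $q\ge1$ with $q\gamma/2\ge k+1$.

\begin{lemma}\label{l.two}
For all $u\in[u_0,\infty]$,
\begin{align}
 \mu_u\{\vk f(\vk0)>-\vk1,\ \vk f(\vk t)>-\vk1\}&\le Ce^{-ca_u(\vk t)},
 &&\vk t\in\R^k,\label{far}\\
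 \int_{\{\vk f(\vk0)>-\vk1\}}|\vk f(\vk t)-\vk f(\vk0)|^q\,d\mu_u
 &\le C|\vk t|^{k+1}, &&|\vk t|\le1.\label{near}
\end{align}
\end{lemma}

\begin{proof}
Since $\RR$ is bounded, so is $u^{-2}V_u(\vk t)$, uniformly in $u$ and $\vk t$.
Hence the Gaussian variable $G=\vk1^\top\vk Z_{u,\vk z}(\vk t)$ has mean at
most $C_0|\vk z|-a_u(\vk t)$ for a constant $C_0\ge1$. By \eqref{varYu},
$0\le\Var G\le2a_u(\vk t)$. With $\varepsilon=1/(2C_0)\le1/2$, Markov's
inequality gives
\[
 \pk{\vk Z_{u,\vk z}(\vk t)>-\vk1}\le\E{e^{\varepsilon(G+d)}}
 \le\exp\bigl(d+|\vk z|/2-\varepsilon a_u(\vk t)/2\bigr).
\]
For $|\vk t|\le1$, \eqref{varYu} and \eqref{up} give
\[
 \E{|\vk Z_{u,\vk z}(\vk t)-\vk z|^q}
 \le C\|V_u(\vk t)\|^{q/2}+C\|V_u(\vk t)\|^q(1+|\vk z|)^q
 \le C(1+|\vk z|)^q|\vk t|^{k+1}.
\]
As $\vk Z_{u,\vk z}(\vk0)=\vk z$, it remains to integrate these two bounds
against $e^{-\vk1^\top\vk z}$ over $\{\vk z>-\vk1\}$. Both integrals are
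finite.
\end{proof}

For a Borel set $D\subset\R^k$ and $\delta\in[0,1]$, consider the following
functional of $\vk f$:
\[
 \ell_\delta(D)=\lambda\{\vk t\in D:\vk f(\vk t)>-\delta\vk1\}.
\]
The next inequality is the main step.

\begin{lemma}\label{l.key}
There is $C<\infty$ such that, for all $u\in[u_0,\infty]$, all
$\delta\in(0,1]$, all integers $N\ge1$ and all boxes $D$ with sides at least
one,
\[
 \mu_u\bigl\{\ell_0(D)>0,\ \ell_\delta(D)\le2^{-kN}\bigr\}
 \le C\lambda(D)\,\delta^{-q}\,2^{-N}.
\]
\end{lemma}

\begin{proof}
Let $h(\vk t)=\max\{0,1+\min_jf_j(\vk t)\}$. This function vanishes unless
$\vk f(\vk t)>-\vk1$, so
\[
 |h(\vk t)-h(\vk s)|^q\le|\vk f(\vk t)-\vk f(\vk s)|^q
 \bigl(\ind{\vk f(\vk s)>-\vk1}+\ind{\vk f(\vk t)>-\vk1}\bigr).
\]
By Lemma~\ref{l.shift} and \eqref{near},
\begin{equation}\label{inc}
 \int|h(\vk t)-h(\vk s)|^q\,d\mu_u\le C|\vk t-\vk s|^{k+1},
 \qquad|\vk t-\vk s|\le1 .
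\end{equation}

Divide $D$ into congruent boxes with sides in $(1/2,1]$, and call them the
cells of generation $1$. Halving all sides of a cell produces its $2^k$
children. Cells of generation $n$ have sides in $(2^{-n},2^{1-n}]$, so there
are at most $2^{kn}\lambda(D)$ of them. Let $\Delta_n$ be the maximum of
$|h(\vk t)-h(\vk s)|$, where $\vk s$ is the centre of a cell of generation $n$
and $\vk t$ is the centre of one of its children. Bounding the maximum of the
$q$th powers by their sum, we get from \eqref{inc}
\[
 \int\Delta_n^q\,d\mu_u\le C\,2^{k(n+1)}\lambda(D)\,2^{-n(k+1)}
 \le C\lambda(D)2^{-n}.
\]
By Minkowski's inequality, $\Omega=\sum_{n\ge N}\Delta_n$ satisfies
$\int\Omega^q\,d\mu_u\le C\lambda(D)2^{-N}$.

Each point of a cell is the limit of the centres of a chain of its descendants,
and $h$ is continuous. Hence $h$ oscillates by at most $2\Omega$ on every cell
of generation $N$. If $\ell_0(D)>0$, then $h>1$ at some point of such a cell.
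If also $\Omega\le\delta/2$, then $h>1-\delta\ge0$, and thus
$\vk f>-\delta\vk1$, on the whole of that cell, so that
$\ell_\delta(D)>2^{-kN}$. The set in the statement is therefore contained in
$\{\Omega>\delta/2\}$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t.cont}}
The restriction of $\mu_\infty$ to $\{\vk f(\vk0)>\vk0\}$ is the law of
$\vk E+\vk W$. Hence \eqref{far} and \eqref{low} give
$\E{\JJ}\le C\int_{\R^k}e^{-ca_\infty(\vk t)}d\vk t<\infty$. Also $\JJ>0$
almost surely, because $\vk W$ is continuous and $\vk W(\vk0)=\vk0$.

By lack of memory, the exponential variable $E_*=\min_jE_j$ is independent of
$\vk E-E_*\vk1$. It is thus independent of the continuous field
$m(\vk t)=\min_j(W_j(\vk t)+E_j-E_*)$, which satisfies $m(\vk0)=0$. We have
\[
 \JJ=\phi(E_*),\qquad\text{where}\quad\phi(y)=\lambda\{\vk t:m(\vk t)>-y\}.
\]
Let $0<y<y'$ and $\phi(y')<\infty$. Then $m$ takes a value not exceeding $-y'$,
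so the open set $\{-y'<m<-y\}$ is non-empty by the intermediate value theorem.
Hence $\phi(y)<\phi(y')$. Thus $\phi$ takes each finite value at most once on
$(0,\infty)$, and clearly $\phi(y)\to\infty$ as $y\to\infty$. Conditioning on
$m$, we obtain $\pk{\JJ=x}=0$ and $\pk{\JJ>x}>0$ for every $x\in[0,\infty)$.

Consequently $\FF$ is continuous and $0<\BB(x)\le1/x$ for $x>0$. Dominated
convergence gives the continuity of $\BB$ on $(0,\infty)$, and monotone
convergence gives its limit at $0$.\qed

\subsection{Proof of Theorem~\ref{t.berman}}
We treat two limiting regimes together:
\begin{enumerate}
\item[(I)] $u\to\infty$ and $D=\prod_{i=1}^k[0,T_uv_i(u)]$, under the
hypotheses of Theorem~\ref{t.berman};
\item[(II)] $u=\infty$ and $D=[0,S]^k$ with $S\to\infty$.
\end{enumerate}
In both regimes all sides of $D$ tend to infinity.

\begin{proposition}\label{p.palm}
Let $\delta\in[0,1]$, and let $g:[0,\infty)\to\R$ be bounded with at most one
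point of discontinuity. In both regimes,
\[
 \frac1{\lambda(D)}\int\ell_\delta(D)\,g(\ell_\delta(D))\,d\mu_u
 \to e^{d\delta}\,\E{g(\JJ)}.
\]
\end{proposition}

\begin{proof}
Both sides are integrals of $g$ against finite measures on $[0,\infty)$, and
$\JJ$ has no atoms. By the portmanteau theorem we may assume that $g$ is
bounded and $1$-Lipschitz. Let $\nu_u$ be the restriction of $\mu_u$ to
$\{\vk f(\vk0)>-\delta\vk1\}$; its mass is at most $e^{d\delta}$. Fubini's
theorem and Lemma~\ref{l.shift} give Berman's identity
\begin{equation}\label{palm}
 \frac1{\lambda(D)}\int\ell_\delta(D)\,g(\ell_\delta(D))\,d\mu_u
 =\frac1{\lambda(D)}\int_D\int g(\ell_\delta(D-\vk t))\,d\nu_u\,d\vk t .
\end{equation}
Fix $r\ge1$ and put $K=[-r,r]^k$.

\smallskip\noindent\textit{Reduction to $K$.}
For all $\vk t\in D$ outside a set of measure $o(\lambda(D))$ we have
$K\subset D-\vk t\subset D-D$. For such $\vk t$, by \eqref{far},
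\[
 \int\bigl|g(\ell_\delta(D-\vk t))-g(\ell_\delta(K))\bigr|\,d\nu_u
 \le\int\ell_\delta\bigl((D-D)\setminus K\bigr)\,d\nu_u
 \le C\int_{(D-D)\setminus K}e^{-ca_u(\vk s)}\,d\vk s .
\]
By \eqref{low}, the points with $|\vk s/\vk v(u)|\le\theta$ contribute at most
$\varepsilon_r\coloneqq C\int_{|\vk s|>r}e^{-c|\vk s|^\gamma}d\vk s$. Other
points occur only in regime (I), and they satisfy
$\theta<|\vk s/\vk v(u)|\le T_u$. For them $a_u(\vk s)\ge cu^2$ when $u$ is
large. This follows from (B1) and compactness if $\limsup T_u<\infty$, and from
(B3) otherwise. So they contribute at most $CT_u^k\eta(u)e^{-cu^2}$, which
tends to $0$ by \eqref{Tu}. Hence \eqref{palm} differs from
$\int g(\ell_\delta(K))\,d\nu_u$ by at most $\varepsilon_r+o(1)$.

\smallskip\noindent\textit{The limit on $K$.}
Let $\JJ_r=\lambda\{\vk t\in K:\vk E+\vk W(\vk t)>\vk0\}$. We claim that
\begin{equation}\label{local}
 \int g(\ell_\delta(K))\,d\nu_u\to\int g(\ell_\delta(K))\,d\nu_\infty
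 =e^{d\delta}\,\E{g(\JJ_r)}.
\end{equation}
The equality follows by substituting $\vk y=\vk z+\delta\vk1$ in the definition
of $\mu_\infty$. The convergence needs proof only in regime (I). Since
$\ell_\delta(K)\le\lambda(K)$, the Weierstrass theorem reduces it to the
convergence of the moments
\[
 \int\ell_\delta(K)^n\,d\nu_u=\int_{K^n}\int_{\vk z>-\delta\vk1}
 \pk{\vk Z_{u,\vk z}(\vk t_i)>-\delta\vk1,\ i\le n}\psi_u(\vk z)\,
 d\vk z\,d\vk t_1\cdots d\vk t_n,\qquad n\ge0 .
\]
Fix $\vk t_1,\ldots,\vk t_n$. By Lemma~\ref{l.cov}(i) and \eqref{covYu}, the
Gaussian vector $(\vk Z_{u,\vk z}(\vk t_i))_{i\le n}$ converges in law to
$(\vk z+\vk W(\vk t_i))_{i\le n}$. For $\vk z$ outside finitely many
hyperplanes, no coordinate of the limit has an atom at $-\delta$, so the
probability in the integrand converges. Dominated convergence, with majorant
$e^{-\vk1^\top\vk z}$, proves \eqref{local}.

Finally, let $r\to\infty$. Then $\varepsilon_r\to0$ and
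$\JJ_r\uparrow\JJ<\infty$, which proves the proposition.
\end{proof}

In regime (I), $\eta(u)L_u(T_u)$ is the value of $\ell_0(D)$ at
$\vk f=\vk\xi_u$. Moreover, $\lambda(D)=T_u^k\eta(u)$, and by \eqref{law}
\begin{equation}\label{norm}
 \eta(u)\E{L_u(T_u)}=T_u^k\eta(u)\pk{\vk X(\vk0)>u\vk b}\sim c_u\lambda(D).
\end{equation}
Theorem~\ref{t.berman} is therefore Proposition~\ref{p.palm} with $\delta=0$
and $g(y)=\ind{y\le x}$.\qed

\subsection{Proof of Theorem~\ref{t.main}}
Put
\[
 Q_\delta(x)=\frac{\mu_u\{\ell_\delta(D)>x\}}{\lambda(D)}.
\]
In regime (I), \eqref{law} and \eqref{norm} show that the ratio in \eqref{main}
equals $(1+o(1))Q_0(x)$. In regime (II), the substitution $\vk z\mapsto-\vk z$
shows that the expression under the limit in \eqref{repr} equals $Q_0(x)$. So
both formulas assert that $Q_0(x)\to\BB(x)$.

For $x>0$, Proposition~\ref{p.palm} with $g(y)=\ind{y>x}/y$ and $g(0)=0$ gives
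\begin{equation}\label{pos}
 Q_\delta(x)\to e^{d\delta}\BB(x),\qquad\delta\in[0,1].
\end{equation}
It remains to treat $x=0$. For $\delta\in(0,1]$ and $N\ge1$,
Lemma~\ref{l.key} gives
\[
 Q_0(2^{-kN})\le Q_0(0)\le Q_\delta(2^{-kN})+C\delta^{-q}2^{-N}
\]
as soon as all sides of $D$ are at least one. Hence, by \eqref{pos}, in either
regime
\[
 \BB(2^{-kN})\le\liminf Q_0(0)\le\limsup Q_0(0)
 \le e^{d\delta}\BB(2^{-kN})+C\delta^{-q}2^{-N}.
\]
The choice $N=\delta=1$ shows that $\limsup Q_0(0)<\infty$. Letting
$N\to\infty$, we obtain $\BB(0)<\infty$ and
\[
 \BB(0)\le\liminf Q_0(0)\le\limsup Q_0(0)\le e^{d\delta}\BB(0).
\]
Letting $\delta\downarrow0$ gives $Q_0(0)\to\BB(0)$, so \eqref{main} and
\eqref{repr} hold for all $x\ge0$. Since $\BB(0)<\infty$,
Theorem~\ref{t.cont} shows that $\BB$ is positive, finite and continuous on
$[0,\infty)$.\qed

\begin{thebibliography}{99}

\bibitem{DHM25}
K.~D\k{e}bicki, E.~Hashorva, and Z.~Michna, ``Sojourns of vector-valued
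stationary Gaussian random fields,'' arXiv:2510.06930, 2025.

\bibitem{Pic69}
J.~Pickands, III, ``Upcrossing probabilities for stationary Gaussian
processes,'' \emph{Trans. Amer. Math. Soc.}, vol.~145, pp.~51--73, 1969.

\bibitem{Ber82}
S.~M. Berman, ``Sojourns and extremes of stationary processes,''
\emph{Ann. Probab.}, vol.~10, pp.~1--46, 1982.

\bibitem{Ber92}
S.~M. Berman, \emph{Sojourns and Extremes of Stochastic Processes}.
Wadsworth \& Brooks/Cole, 1992.

\bibitem{Alb90}
J.~M.~P. Albin, ``On extremal theory for stationary processes,''
\emph{Ann. Probab.}, vol.~18, pp.~92--128, 1990.

\bibitem{AC10}
J.~M.~P. Albin and H.~Choi, ``A new proof of an old result by Pickands,''
\emph{Electron. Commun. Probab.}, vol.~15, pp.~339--345, 2010.

\bibitem{DHPM}
K.~D\k{e}bicki, E.~Hashorva, X.~Peng, and Z.~Michna, ``Approximation of sojourn
times of Gaussian processes,'' arXiv:1712.04770, 2017.

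\bibitem{DHLM}
K.~D\k{e}bicki, E.~Hashorva, P.~Liu, and Z.~Michna, ``Sojourn times of Gaussian
related random fields,'' arXiv:2101.11603, 2021.

\bibitem{DHW20}
K.~D\k{e}bicki, E.~Hashorva, and L.~Wang, ``Extremes of vector-valued Gaussian
processes,'' \emph{Stochastic Process. Appl.}, vol.~130, pp.~5802--5837, 2020.

\bibitem{INS26}
P.~Ievlev, S.~Novikov, and T.~Shashkov, ``Asymptotic behavior of path
functionals for vector-valued Gaussian processes at high levels,''
arXiv:2607.16502, 2026.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels, \emph{Regular Variation}.
Cambridge University Press, 1987.

\bibitem{Ald89}
D.~Aldous, ``The harmonic mean formula for probabilities of unions:
applications to sparse random graphs,'' \emph{Discrete Math.}, vol.~76,
pp.~167--176, 1989.

\bibitem{BHS}
K.~Bisewski, E.~Hashorva, and G.~Shevchenko, ``The harmonic mean formula for
random processes,'' arXiv:2106.11707, 2021.

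\bibitem{KSH09}
Z.~Kabluchko, M.~Schlather, and L.~de~Haan, ``Stationary max-stable fields
associated to negative definite functions,'' \emph{Ann. Probab.}, vol.~37,
pp.~2042--2065, 2009.

\bibitem{DY14}
A.~B. Dieker and B.~Yakir, ``On asymptotic constants in the theory of extremes
for Gaussian processes,'' \emph{Bernoulli}, vol.~20, pp.~1600--1619, 2014.

\bibitem{Sou}
P.~Soulier, ``The tail process and tail measure of continuous time regularly
varying stochastic processes,'' arXiv:2004.00325, 2020.

\bibitem{DHM22}
K.~D\k{e}bicki, E.~Hashorva, and Z.~Michna, ``On Berman functions,''
arXiv:2211.05076, 2022.

\end{thebibliography}

\end{document}
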